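# Holomorphic polygons on mirrors of three-dimensional quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite subgroup $G\subset SL_3(\mathbb C)$, we construct a Stein 3-fold whose derived Fukaya category contains the derived category of $G$-equivariant coherent sheaves on $\mathbb C^3$ supported at the origin. This extends the compactly supported form of local mirror symmetry from abelian groups to all finite groups. The Stein 3-fold is a neighborhood of a Lagrangian torus, some spheres and lens spaces, and finitely many rigid holomorphic polygons which record the Clebsch–Gordan coefficients of $G$. The same construction applies to any 3-Calabi–Yau algebra whose volume class is detected by a suitable representation of a 3-manifold group.

## 1. Introduction

This paper concerns homological mirror symmetry for the Calabi–Yau orbifolds $[\mathbb C^3/G]$, where $G$ is an arbitrary finite subgroup of $SL_3(\mathbb C)$. We write $\operatorname{coh}_0[\mathbb C^3/G]$ for the category of equivariant coherent sheaves supported at the origin.

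When $G$ is abelian, the orbifold is toric and its mirror is a conic bundle $uv=h(w_1,w_2)$. Seidel [Se2] embedded the sheaves on the canonical bundle of a toric del Pezzo surface, supported on the zero section, into the derived Fukaya category of such a conic bundle. For abelian $G$, Chan, Pomerleano and Ueda [CPU] identified the wrapped Fukaya category with the derived category of the complement of $\{xyz=1\}$ in $[\mathbb C^3/G]$. Gammage [Ga] treated general toric Calabi–Yau varieties. Outside the toric world, Fukaya categories have been computed for particular families. These include the plumbings attached to Dynkin diagrams [EL], which are related to subgroups of $SL_2(\mathbb C)$, Smith's quiver 3-folds [Sm], and the mirrors of two-curve flops of Smith and Wemyss [SW].

The conic bundle owes its existence to the invariant cubic $xyz$. A non-abelian group need not have an invariant cubic. The icosahedral, Klein and Valentiner groups have none, and we know of no earlier mirror for them.

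For a Stein domain $X$ with $c_1(X)=0$, let $\mathcal F(X)$ be the Fukaya category of closed exact graded spin Lagrangians with complex local systems of finite rank. No $B$-field or bulk deformation is used.

**Theorem 1.1.** *Let $G$ be a finite group acting on $\mathbb C^3$ through $SL_3(\mathbb C)$. There are a Stein domain $X_G$ of complex dimension three with $c_1(X_G)=0$ and a fully faithful functor*
$$D^b\operatorname{coh}_0[\mathbb C^3/G]\hookrightarrow D^b\mathcal F(X_G)$$
*of enhanced triangulated categories.*

The derived McKay correspondence translates this into a statement about smooth 3-folds.

**Corollary 1.2.** *Let $G\subset SL_3(\mathbb C)$ be finite, and let $G\text{-Hilb}(\mathbb C^3)\to\mathbb C^3/G$ be the crepant resolution of [BKR]. The derived category of complexes supported on the fiber over the origin embeds fully faithfully in $D^b\mathcal F(X_G)$.*

Theorem 1.1 follows from a general criterion. Let $Q$ be a finite quiver with $q_{ij}$ arrows from $i$ to $j$, and let $\mathfrak m\subset\mathbb CQ$ be the arrow ideal. Let $\Lambda=\mathbb CQ/I$ with $I\subset\mathfrak m^2$. Write $\operatorname{mod}_0\Lambda$ for the category of finite-dimensional nilpotent modules, and $S_i$ for its simple objects. We say that $\Lambda$ is *3-Calabi–Yau at the origin* if, in this category, $\operatorname{Ext}^3(S_i,S_i)\cong\mathbb C$ and the Yoneda pairings
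$$\operatorname{Ext}^p(S_i,S_j)\times\operatorname{Ext}^{3-p}(S_j,S_i)\to\operatorname{Ext}^3(S_i,S_i)\tag{1.1}$$
are perfect for all $p\in\mathbb Z$.

Given positive integers $d=(d_i)$ and a module $N$, set $N^d=\bigoplus_iN_i^{\oplus d_i}$. This space is acted on by the algebra $\operatorname{Mat}_d(\widehat\Lambda)$ of matrices over the completion of $\Lambda$ whose $((j,l),(i,k))$ entry is a combination of paths from $i$ to $j$.

**Definition 1.3.** A *volume representation* for $\Lambda$ consists of a closed connected oriented 3-manifold $M$ and a homomorphism $\rho\colon\pi_1(M)\to1+\operatorname{Mat}_d(\widehat{\mathfrak m})$ satisfying the following conditions.

1. There are $g_1,\dots,g_b\in\pi_1(M)$, giving a basis of $H_1(M;\mathbb Q)$, such that the entries of each $\rho(g_m)$ are finite combinations of paths with coefficients in a cyclotomic field.
2. For each $i$, the composite
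$$\operatorname{Ext}^3(S_i,S_i)\to H^3(M;\operatorname{End}\mathbb C^{d_i})\xrightarrow{\operatorname{tr}}H^3(M;\mathbb C)$$
is non-zero. The first map is induced by the exact functor sending $N$ to the local system $N^d$.

**Theorem 1.4.** *If $\Lambda$ is 3-Calabi–Yau at the origin and has a volume representation, then $D^b\operatorname{mod}_0\Lambda$ embeds fully faithfully in $D^b\mathcal F(X)$ for a three-dimensional Stein domain $X$ with $c_1(X)=0$.*

The geometric input is that holomorphic polygons can be prescribed. In Section 2, we start from a plumbing of closed 3-manifolds and attach rigid holomorphic polygons along arbitrary cycles of double points. We show that the resulting set has a basis of Stein neighborhoods in which the 3-manifolds are exact Lagrangians. In Section 3, we show that each polygon is the only curve in its class.

We have no control over multiple covers, or over curves that combine several polygons. In general these would deform the category to arbitrarily high order. In Section 4, we avoid them by giving each polygon exactly one corner from a distinguished set, which acts as a Lagrange multiplier. The polygons then impose one equation: the monodromy of a local system on $M$ must equal the matrix $\rho$ evaluated on a representation of $Q$. The relations of $\Lambda$ are never imposed by hand, and come from the topology of $M$. In Section 5, we take $M=T^3$ and obtain Theorem 1.1.

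Several ingredients have antecedents. The local model for a rigid disc is the one used by Katz and Liu [KL]. Recording intersection numbers with divisors is the method of the relative Fukaya category [Sh], which is also used in [CPU]. Quiver representations appear as Maurer–Cartan elements in [CHL], and Lagrange multipliers for relations appear in Calabi–Yau completions [Ke].

Our result is an embedding. We do not claim that it is essentially surjective, and we do not compute the wrapped Fukaya category of $X_G$. For abelian $G$, the equivalence of [CPU] therefore says more. It would be interesting to know whether $X_G$ can be chosen to be an affine variety.

## 2. Stein neighborhoods of polygons

### 2.1. The complex manifold

Fix a finite connected quiver $\Gamma$ without loops, and a closed connected spin 3-manifold $L_v$ for each vertex $v$. Fix also a finite family of oriented cycles $(a_1,\dots,a_k)$ in $\Gamma$, each of length $k\ge3$. Each member of the family gives two polygons, called *twins*. We write $|P|=k$ for the number of corners of a polygon $P$.

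For each arrow $a\colon v\to v'$, take a ball $\mathbb B_a=\{|Z|<4\}\subset\mathbb C^3$. In this ball, $L_v$ will be $i\mathbb R^3$ and $L_{v'}$ will be $\mathbb R^3$. We call its center the *double point* $a$.

For a cycle of length $k$, let $D\subset\mathbb P^1$ be the closed upper half plane, with coordinate $z$ and marked points $z_j=100j$ for $1\le j\le k$. Let $\Sigma$ be the germ of a Riemann surface along $D$ in which $u=\sqrt{z-z_j}$ is a coordinate at $z_j$. Thus $D$ is a polygon, given near each corner by $0\le\arg u\le\pi/2$.

Let $\mathcal N\to\Sigma$ be the pull-back of $\mathcal O(-1)^{\oplus2}$. Its fiber consists of the $2\times2$ matrices $W$ whose columns lie on the line $[1:z]$. For $z\ne\infty$, the rows of $W$ are $w$ and $zw$ with $w\in\mathbb C^2$. Let $\mathcal N_{\mathbb R}$ be the locus where $z\in\mathbb{RP}^1$ and $W$ is real.

Glue the germ of $\mathcal N$ along $D\setminus\{\text{corners}\}$ to $\mathbb B_{a_j}$ by
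$$Z=\pm u\,(e_0+w_1e_1+w_2e_2),\qquad 0<|u|<4.\tag{2.1}$$
Here $(e_0,e_1,e_2)$ is a positive orthonormal frame of $\mathbb R^3$ depending on the cycle and on $j$. The frames are chosen so that the lines $\mathbb Re_0$ in a given ball are distinct. The two signs give the two twins.

The map (2.1) sends $\mathcal N_{\mathbb R}$ into $\mathbb R^3\cup i\mathbb R^3$. The boundary of a polygon arrives at each corner along $i\mathbb R^3$ and leaves along $\mathbb R^3$. So the edge from $a_j$ to $a_{j+1}$ is naturally labeled by the vertex between these arrows. The real pieces labeled by $v$ form a three-dimensional real-analytic thickening of a graph.

The form $\Omega_{\mathcal N}=dz\wedge dw_1\wedge dw_2$ extends over $z=\infty$ without zeros or poles, and it is real on $\mathcal N_{\mathbb R}$. Under (2.1),
$$dZ_1\wedge dZ_2\wedge dZ_3=\pm\tfrac u2\,\Omega_{\mathcal N}.$$
Extend $u/2$ from the corner charts to a smooth function on $D\setminus\{\text{corners}\}$ with values in the closed first quadrant minus the origin. Multiplying by $\pm\Omega_{\mathcal N}$ gives a complex volume form $\Omega$ along the balls and polygons. The forms $\pm\Omega_{\mathcal N}$ orient the thickened graphs. On these graphs, $\Omega$ has a real-valued phase, equal to $0$ on each $\mathbb R^3$ and to $\pi/2$ on each $i\mathbb R^3$. We also fix a spin structure on each thickened graph.

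Now embed the thickened graph labeled by $v$ in $L_v$, with all its double points inside a fixed ball of $L_v$. Each edge then determines an element of $\pi_1(L_v)$, and *these elements can be prescribed arbitrarily*. We take the embedding to preserve orientations, and we twist it along the edges so that it preserves spin structures. After shrinking the thickening, we may approximate the embedding by a real-analytic one [Gr].

Its complexification glues our charts to a complexification of $L_v$ [WB]. We obtain a complex manifold $U$, defined as a germ along the compact set
$$K=L\cup\bigcup_PP,\qquad L=\bigcup_vL_v.$$
Extend the phase to a real function on each $L_v$. This extends $\Omega$ along $K$, and hence to $U$. So $c_1(U)=0$ and the $L_v$ are graded.

With the conventions of [Se1], the double point $a\colon v\to v'$ has degree $3-\frac12-\frac32=1$ as a generator of $CF(L_v,L_{v'})$. It has degree $2$ as a generator of $CF(L_{v'},L_v)$, where we denote it by $a^*$.

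### 2.2. A plurisubharmonic function

Let $\mathcal T$ be the total space of $\mathcal O(-2)\to\mathbb P^2$, viewed as the resolution of $\mathbb C^3/\pm1$. Its real locus is a totally real 3-manifold, whose preimage in $\mathbb C^3\setminus0$ is $(\mathbb R^3\cup i\mathbb R^3)\setminus0$. By (2.1), $(z,w)$ are holomorphic coordinates on $\mathcal T$, even at $u=0$. The two twins have the same image $\{w=0,\ \operatorname{Im}z\ge0\}$ in $\mathcal T$. This is the reason for introducing twins.

Write $K^\circ$ for $K$ with the double points removed.

**Lemma 2.1.** *There is a smooth plurisubharmonic function $\varphi\ge0$ near $K^\circ$ with the following properties.*

1. *Its zero set is $K^\circ$.*
2. *Along $K^\circ$, its Levi form has kernel $T\Sigma$ at points of the polygons, and is positive definite elsewhere.*
3. *Over $\{|Z|\le2\}\subset\mathbb B_a$, it is pulled back from a smooth function defined near the closure of the image of $K^\circ$ in $\mathcal T$.*

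*Proof.* Let $t=(z-i)/(z+i)$. Let $h_0$ be a smooth convex non-negative function whose zero set is $(-\infty,0]$. On $\mathcal N$, set
$$\varphi_P=|\operatorname{Im}W|^2+h_0(\log|t|).$$
This function is plurisubharmonic and vanishes exactly on $\mathcal N_{\mathbb R}\cup D$. Along $D$, its Levi form is a multiple of $|dW|^2$, whose kernel is $T\Sigma$.

In the coordinates $(z,w)$, the map $W$ is an immersion wherever $W\ne0$. Hence $\varphi_P$ has a non-degenerate minimum along $\mathcal N_{\mathbb R}\setminus D$, in the directions normal to $\mathcal N_{\mathbb R}$. Near a corner, $\varphi_P$ descends to $\mathcal T$, where it is the same function for both twins.

A function with a non-degenerate minimum $0$ along a totally real 3-manifold is strictly plurisubharmonic near it. This class of functions is preserved by partitions of unity. We may therefore patch the $\varphi_P$, kept unchanged near the polygons, with such functions along the rest of $L$. Over $|Z|\le2$, we do the patching on $\mathcal T$. ∎

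### 2.3. The Kähler potential

We use the convention $d^cf=df\circ J$.

**Lemma 2.2.** *There are a strictly plurisubharmonic function $\psi$ near $K$, a constant $\ell>0$, and functions $f_v\colon L_v\to\mathbb R$ with $-d^c\psi|_{L_v}=df_v$. The function $f_v$ equals $\ell$ at the arrows leaving $v$ and $0$ at the arrows entering $v$.*

*Proof.* We first define $\psi$ on each $\Sigma$. Start with any smooth function equal to $|u|^2$ near the corners. The function
$$s=|t|^2+\sum_j\log|t-t(z_j)|$$
is strictly subharmonic away from the corners and tends to $-\infty$ at them. Add a large multiple of $h_0(s+R)$ with $R\gg0$. The result is strictly subharmonic along $D$ and still equals $|u|^2$ near the corners.

If $t_0$ is an interior point of an edge and $\eta>0$ is small, then $h_0(\operatorname{Re}(t\bar t_0)-1+\eta)$ is subharmonic and supported near $t_0$. Adding a positive multiple of it increases $\int-d^c\psi$ over that edge only. So we can make all these integrals, for all edges of all polygons, equal to one constant $\ell>0$.

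Define $f_v$ on the edges by integrating $-d^c\psi$, starting from $0$. Extend it to $L_v$ so that it is constant, with the stated value, near each double point. Now extend $\psi$ to a neighborhood of $K$ so that it equals $|Z|^2$ near the double points and satisfies $-d^c\psi|_{L_v}=df_v$. The last condition prescribes the derivative of $\psi$ along $J(TL_v)$, and is compatible with $\psi|_\Sigma$ along the edges. Such an extension therefore exists.

Finally, let $\chi_0$ be a cutoff function which vanishes near the double points and equals $1$ outside the region where $\psi=|Z|^2$. Since $\varphi$ and $d\varphi$ vanish on $K^\circ$, the Levi form of $\chi_0\varphi$ along $K$ is $\chi_0$ times that of $\varphi$. By Lemma 2.1(2), the Levi form of $\psi$ is positive on its kernel. Hence $\psi+C\chi_0\varphi$ is strictly plurisubharmonic near $K$ for large $C$. It has the same 1-jet as $\psi$ along $K$. ∎

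### 2.4. The Stein domain

**Proposition 2.3.** *The set $K$ has a basis of neighborhoods which are Stein domains $X=\{\psi+\Theta\le c\}$, where $\Theta$ is plurisubharmonic and vanishes near $K$. In particular, the $L_v$ are exact Lagrangians for the Liouville form $-d^c(\psi+\Theta)$.*

*Proof.* The only difficulty is at the double points, where $\varphi$ is discontinuous. On $\mathbb B_a$, put $\xi=Z_1^2+Z_2^2+Z_3^2$ and, for $\sigma>0$,
$$\tau=\frac{|Z|^2}{|\xi|}-1,\qquad \tau_\sigma=\frac{|Z|^2}{|\xi+i\sigma|}-1,\qquad g=\operatorname{Re}\frac1{1-i\xi}-1 .$$
The function $\tau$ is defined on $\mathbb P^2$ minus a conic, and has a non-degenerate minimum $0$ along $\mathbb{RP}^2$. The function $\tau_\sigma$ is plurisubharmonic away from its pole, and $g$ is pluriharmonic near $K$. On $K\cap\mathbb B_a$, we have $|\xi|=|Z|^2$ and $\operatorname{Im}\xi\ge0$. Hence $\tau_\sigma\le0$ and $g\le0$ there, with $g<0$ away from the origin.

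Let $U_0$ be a small closed neighborhood of $K^\circ$, pulled back over $|Z|\le2$ from a compact neighborhood in $\mathcal T$. Then $\varphi$ has a positive lower bound on the frontier of $U_0$ away from the double points. There are constants $C,C',\tau_0>0$ such that
$$\tau\le C\varphi\quad\text{and}\quad C'g\le-C^2\qquad\text{on }U_0\cap\{1\le|Z|\le2\},\tag{2.2}$$
$$\varphi\le C\tau+o(1)\qquad\text{as }Z\to0,\text{ uniformly on }\{\tau\le\tau_0\}.\tag{2.3}$$

For (2.2), note that $\varphi\ge|\operatorname{Im}w|^2$ near a polygon, and that $\varphi$ is non-degenerate along the rest of $L$. For (2.3), use Lemma 2.1(3) and the fact that the restriction of $\varphi$ to $\mathbb P^2\subset\mathcal T$ vanishes to second order on $\mathbb{RP}^2$. We take $\tau_0$ so small that the points with $\tau\le\tau_0$ and small $Z\ne0$ are interior to $U_0$.

Choose $\delta>0$ small, then $r>0$ small, and then $\sigma>0$ small. Set
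$$\varphi'=C\tau_\sigma+C'\delta g+\delta/2 .$$
We have $\varphi'\le\delta/2$ on $K\cap\mathbb B_a$. Moreover, the following two implications hold.

* **On $r\le|Z|\le2r$, the inequality $\varphi'\le\delta$ implies $Z\in U_0$ and $\varphi\le3\delta/4$.** Indeed, for small $r$ it gives $C\tau_\sigma\le9\delta/16$. For small $\sigma$, this gives $C\tau\le5\delta/8$. Now apply (2.3).
* **On $U_0\cap\{1\le|Z|\le2\}$, the inequality $\varphi\le\delta$ implies $\varphi'\le3\delta/4$.** Indeed, for small $\sigma$, (2.2) gives $C\tau_\sigma\le C^2\delta+\delta/4$ and $C'\delta g\le-C^2\delta$.

Let $V$ be the subset of $U_0\cup\bigcup_a\{|Z|<2r\}$ defined by two conditions: $\varphi<\delta$ outside the balls $\{|Z|<r\}$, and $\varphi'<\delta$ inside the balls $\{|Z|\le2\}$. By the two implications, each condition is redundant near the boundary of the region where it is imposed. Hence $V$ is an open neighborhood of $K$, and it shrinks to $K$ as $\delta,r\to0$.

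Take a smooth convex function $h\colon(-\infty,\delta)\to[0,\infty)$ which vanishes on $(-\infty,3\delta/4]$ and tends to infinity at $\delta$. Put $\Theta=h(\varphi)+h(\varphi')$, where each term is set to zero outside the region in which its inequality is imposed. The two implications show that $\Theta$ is smooth on $V$. It is plurisubharmonic and exhausting, and it vanishes near $K$.

So $\psi+\Theta$ is a strictly plurisubharmonic exhaustion of $V$. Let $X$ be the component containing $K$ of a large regular sublevel set. ∎

## 3. Floer theory of the polygons

### 3.1. Intersection numbers

Choose a retraction $U\to K$ which is the bundle projection of $\mathcal N$ near the point $z=i$ of each polygon $P$. After shrinking $U$, the preimage of this point is a closed complex hypersurface $H_P$ disjoint from $L$.

For a disc $\mathbf u$ with boundary on $L$, set $d_P(\mathbf u)=\mathbf u\cdot H_P$. These numbers are the coordinates of the retracted disc in $H_2(K,L)$, which is freely generated by the polygons.

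Let $[\partial\mathbf u]\in\mathbb Z^{\Gamma_1}$ count the corners of $\mathbf u$. A corner at $a$ counts positively when the boundary passes from the source of $a$ to its target, and negatively otherwise. The maps $H_2(K,L)\to H_1(L)\to H_1(\Gamma)$ give
$$[\partial\mathbf u]=\sum_Pd_P(\mathbf u)\,[\partial P].\tag{3.1}$$
By Lemma 2.2 and Stokes' theorem, the area of $\mathbf u$ is $\ell$ times the signed number of corners. That is,
$$\operatorname{area}(\mathbf u)=\ell\sum_Pd_P(\mathbf u)\,|P|.\tag{3.2}$$
If $\mathbf u$ is holomorphic near the $H_P$, then all $d_P(\mathbf u)\ge0$. We say that $\mathbf u$ is *of class $P$* if $d_P(\mathbf u)=1$ and all other intersection numbers vanish.

### 3.2. Uniqueness

**Lemma 3.1.** *Each polygon $P$ is a regular solution of index zero.*

*Proof.* Regard one corner as an output of degree $2$ and the other $k-1$ as inputs of degree $1$. The index, including variations of the domain, is $2-(k-1)+(k-3)=0$. So it suffices to show that the kernel vanishes.

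The normal component of an element of the kernel is a holomorphic section of $\mathcal O(-1)^{\oplus2}$ over $D\setminus\{\text{corners}\}$, real on the edges. By (2.1), it satisfies $uw\to0$ at each corner, so $w=o(|z-z_j|^{-1/2})$. Schwarz reflection extends it to a holomorphic section over $\mathbb P^1$. Hence it is zero.

The element is therefore tangent to $P$, and is an infinitesimal reparametrization fixing the corners. Since $k\ge3$, it vanishes. ∎

**Lemma 3.2.** *If $X$ is a sufficiently small neighborhood of $K$, then every holomorphic polygon in $X$ of class $P$ with at most $|P|$ corners is $P$ itself.*

*Proof.* By (3.1), such a polygon has exactly $k=|P|$ corners, all positive. Suppose that $\mathbf u_\nu$ are such polygons in neighborhoods shrinking to $K$. They have area $k\ell$ for the fixed Kähler form $-dd^c\psi$. So a subsequence converges to a stable tree of holomorphic polygons with image in $K$.

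By (3.2), each non-constant component meets some $H_{P'}$. By positivity, there is exactly one non-constant component $\mathbf u$, and it is of class $P$. By (3.1), it has at least $k$ corners. A stable tree with $k$ punctures then has no other component.

Over the interior of a polygon $P'$, the map $\mathbf u$ is proper and holomorphic of degree $d_{P'}(\mathbf u)$. So it misses the interior of $P'$ for $P'\ne P$, and is biholomorphic over the interior of $P$. The set $\mathbf u^{-1}(L)$ has no interior, because $L$ is totally real. Hence the image of $\mathbf u$ lies in $P$. By the open mapping theorem in $\Sigma$, no interior point maps to $\partial P$. Thus $\mathbf u$ parametrizes $P$.

The $\mathbf u_\nu$ converge to $P$ without breaking. By Lemma 3.1, they equal $P$ for large $\nu$. ∎

### 3.3. The Fukaya category

Fix $X$ as in Lemma 3.2. Let $\mathcal A\subset\mathcal F(X)$ be the full subcategory whose objects are the $L_v$ with arbitrary local systems of finite rank, defined as in [Se1].

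We choose the perturbation data to equal $(0,J)$ near $\partial X$ and near the $H_P$. This does not obstruct transversality, since every curve has boundary on $L$. For $v\ne v'$, we use no Hamiltonian in the Floer datum of $(L_v,L_{v'})$. For $(L_v,L_v)$, we use a small Morse function with one generator $e_v$ of degree $0$ and one generator $p_v$ of degree $3$.

Assign to each generator a class in $\mathbb Z^{\Gamma_1}$: put $[a]=a$ and $[a^*]=-a$, and give class $0$ to the generators of $CF(L_v,L_v)$. By (3.1), every curve contributing to an $A_\infty$-operation satisfies
$$\sum[\text{inputs}]-[\text{output}]=\sum_Pd_P\,[\partial P],\qquad d_P\ge0.\tag{3.3}$$
Since $|P|\ge3$, the differential on $CF(L_v,L_{v'})$ vanishes for $v\neq v'$.

We use two standard facts; see [Se1, Sections 8 and 12].

* The complex $CF((L_v,\mathcal V),(L_v,\mathcal V'))$ computes $H^*(L_v;\operatorname{Hom}(\mathcal V,\mathcal V'))$, through a quasi-isomorphism natural in the local systems. For the trivial local system, $e_v$ represents the unit.
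* The product followed by integration over the oriented Lagrangian is a perfect, graded symmetric pairing on Floer cohomology.

Together with (3.3), the second fact shows that $\mu^2(a'^*,a)=0$ for distinct arrows $a,a'$ with the same endpoints. It also shows that $\mu^2(a^*,a)$ and $\mu^2(a,a^*)$ are non-zero multiples of the two point classes, in a ratio depending only on the endpoints of $a$.

**Proposition 3.3.** *For sufficiently small perturbation data, the following holds for every polygon $P$ and every arrow $a$ occurring exactly once in its cycle. There is exactly one curve of class $P$ whose inputs are arrows and whose output is $a^*$. It is $C^0$-close to $P$. Its sign $\varepsilon_P=\pm1$ does not depend on the homotopy classes prescribed for the edges.*

*Proof.* By (3.3), such a curve has $k=|P|$ punctures. Let the perturbation data for discs with at most $k$ punctures tend to $(0,J)$. A sequence of solutions subconverges to a tree of holomorphic polygons, possibly joined by gradient segments in $L$.

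As in Lemma 3.2, there is exactly one non-constant polygon. It is of class $P$ and has at least $k$ corners, so the domains do not degenerate. By Lemma 3.2, the limit is $P$. Lemma 3.1 and the implicit function theorem give existence and uniqueness.

The sign is determined by the linearized operator at $P$, the gradings and spin structures along $\partial P$, and the choice of generators at the corners. All of these were fixed in Section 2.1 before the graphs were embedded. ∎

## 4. Mirror symmetry for quivers with relations

In this section, we prove Theorem 1.4. Let $(M,\rho)$ be a volume representation for $\Lambda$.

### 4.1. Construction of the mirror

Lift $\rho(g_m)$ to a matrix $F_m$ over $\mathbb CQ$ with constant term $1$ and cyclotomic coefficients. Choose a positive integer $\kappa$ and a positive multiple $n$ of $6$ such that all coefficients of $\kappa F_m$ lie in $\mathbb Z[\zeta]$, where $\zeta$ is a primitive $n$-th root of unity.

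Our Lagrangians are $M$ and, for each vertex $i$ of $Q$, a sphere $A_i$ and a lens space $B_i=L(n,1)$. Let $\chi$ be the rank one local system on $B_i$ with holonomy $\zeta$ around a generator of $\pi_1(B_i)$. The quiver $\Gamma$ has the following arrows:

$$\begin{aligned}
\beta_{i,k}&\colon M\to A_i &&(1\le k\le d_i),\\
\gamma_i&\colon A_i\to B_i,\\
y_a&\colon B_i\to A_j &&(a\colon i\to j\text{ in }Q),\\
\lambda_{m,j,l}&\colon B_j\to M &&(1\le m\le b,\ 1\le l\le d_j).
\end{aligned}$$

A *premodule* $R$ consists of a finite-dimensional nilpotent representation $(N_i,Y_a)$ of $Q$, with no relations imposed, and an action $\rho_R$ of $\pi_1(M)$ on $N^d$. To it we attach
$$E(R)=(M,N^d)\oplus\bigoplus_iA_i\otimes N_i\oplus\bigoplus_i(B_i,\chi)\otimes N_i,$$
with the degree one endomorphism
$$\delta=\sum\beta_{i,k}\otimes\operatorname{pr}_{i,k}+\sum\gamma_i\otimes\operatorname{id}+\sum y_a\otimes Y_a .$$
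Here $\operatorname{pr}_{i,k}\colon N^d\to N_i$ are the projections, and local systems are trivialized over the balls containing the double points. Since the $Y_a$ are nilpotent, $\delta$ is strictly triangular for a suitable filtration. The *curvature* of $R$ is $\theta(R)=\sum_{r\ge1}\mu^r(\delta,\dots,\delta)$.

**Lemma 4.1.** *The polygons can be chosen so that each has exactly one corner of type $\lambda$, and so that for every premodule $R$,*
$$\theta(R)=\kappa\sum_{m,j,l}\lambda^*_{m,j,l}\otimes\operatorname{pr}_{j,l}\circ\big(\rho_R(g_m)-F_m(Y)\big).\tag{4.1}$$

*Proof.* Expand the right-hand side of (4.1) into monomials with coefficients in $\mathbb Z[\zeta]$. We assign a cycle in $\Gamma$ to each monomial.

* To $\operatorname{pr}_{j,l}\rho_R(g_m)$ we assign $(\beta_{j,l},\gamma_j,\lambda_{m,j,l})$, with the edge on $M$ in the class $g_m$.
* To a path $a_1,\dots,a_r$ from $i$ to $j$ in the $((j,l),(i,k))$ entry of $F_m$, we assign $(\beta_{i,k},\gamma_i,y_{a_1},\dots,y_{a_r},\gamma_j,\lambda_{m,j,l})$. The appropriate $\gamma$ is inserted between consecutive $y$'s, and the edge on $M$ is in the trivial class. For $r=0$, the cycle is $(\beta_{j,k},\gamma_j,\lambda_{m,j,l})$.

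Since $6\mid n$, both $1$ and $-1$ are sums of two $n$-th roots of unity. So each coefficient is a sum of an even number of $n$-th roots of unity. Take one polygon for each root, grouped into twins. Choose the class of its last edge on $B_j$ so that $\varepsilon_P$ times the holonomy of $\chi$ is that root. This is possible because $\varepsilon_P$ does not depend on the choice. All other edges are given the trivial class.

Consider a curve contributing to $\theta(R)$. Its inputs are arrows, none of type $\lambda$, and its output has degree $2$. If the output is not some $\lambda^*$, then counting $\lambda$'s in (3.3) shows that all $d_P$ vanish. This is impossible, because the left-hand side of (3.3) is a non-empty sum of arrows.

If the output is some $\lambda^*$, the same count gives $\sum d_P=1$. By Proposition 3.3, the contributing curves correspond exactly to the polygons. Each contributes its monomial multiplied by the chosen root of unity. ∎

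We take $X$ to be the resulting Stein domain. Give weight $1$ to the generators $\lambda$, weight $-1$ to the generators $\lambda^*$, and weight $0$ to all others. Then (3.3) has the following consequence:

> **(W)** A curve lowers the total weight by $\sum d_P\ge0$. If it preserves the weight, then $[\text{output}]=\sum[\text{inputs}]$.

Weight $1$ occurs only in degree $1$, and weight $-1$ only in degree $2$.

### 4.2. The functor

A module $N\in\operatorname{mod}_0\Lambda$ is a premodule, with $\pi_1(M)$ acting through $\rho$. By (4.1), its curvature vanishes, so $E(N)$ is a twisted complex over $\mathcal A$.

All Floer operations are built from parallel transport and composition of linear maps. Morphisms of premodules therefore act strictly on the spaces $\hom(E(R),E(R'))$ and commute with the operations. These spaces are exact in each variable.

In particular, $N\mapsto\hom(-,E(N))$ is an exact functor from $\operatorname{mod}_0\Lambda$ to $A_\infty$-modules over $\mathcal A$. Totalization extends it to a dg functor on bounded complexes, which sends acyclic complexes to acyclic modules. Its values lie in the triangulated hull of the Yoneda image. We obtain a functor
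$$\Phi\colon D^b\operatorname{mod}_0\Lambda\to D^b\mathcal A\subset D^b\mathcal F(X)$$
of enhanced triangulated categories. Set $E_i=E(S_i)$.

### 4.3. Floer cohomology of the simple objects

**Lemma 4.2.** *The cohomology of $\hom(E_i,E_j)$ is concentrated in degrees $0,1,2,3$, where it has dimensions $\delta_{ij},\ q_{ij},\ q_{ji},\ \delta_{ij}$. For $T\in\operatorname{End}\mathbb C^{d_i}$, the class of $p_M\otimes T$ in $H^3\hom(E_i,E_i)$ is non-zero if and only if $\operatorname{tr}T\ne0$.*

*Proof.* Write $\mathsf C=\hom(E_i,E_j)$, and denote its differential by $\partial$. For a simple module, all $Y_a$ vanish and the local system on $M$ is trivial. So the coefficient systems in the complexes $CF(L_v,L_v)$ are trivial, and the Floer differential of each of these complexes vanishes in degrees $0$ and $2$.

The rest of $\mathsf C$ is spanned by double points, with the following dimensions.

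| type | degree 1 | degree 2 (starred) |
|---|---|---|
| $\beta$ | $d_id_j$ | $d_id_j$ |
| $\gamma$ | $\delta_{ij}$ | $\delta_{ij}$ |
| $y$ | $q_{ij}$ | $q_{ji}$ |
| $\lambda$ | $b\,d_id_j$ | $b\,d_id_j$ |

*Step 1: degrees 0 and 3.* By (W), the differential in degree $0$ involves exactly one insertion of $\delta$. So it is the commutator with $\delta$. It maps $e_M\otimes\operatorname{Hom}(\mathbb C^{d_i},\mathbb C^{d_j})$ isomorphically onto the $\beta$-part. When $i=j$, its kernel is spanned by the identity. Hence $\dim H^0=\delta_{ij}$, and the coboundaries in degree $1$ have dimension $d_id_j+\delta_{ij}$.

By (W) again, the differential into degree $3$ consists only of the products of $\beta^*$ with $\beta$ and of $\gamma^*$ with $\gamma$. The $\beta^*$-part projects isomorphically onto $p_M\otimes\operatorname{Hom}(\mathbb C^{d_i},\mathbb C^{d_j})$. So $H^3=0$ for $i\ne j$.

For $i=j$, the $\beta^*$-part gives the relations $p_M\otimes T\equiv c\,(\operatorname{tr}T)\,p_{A_i}$. The generator $\gamma_i^*$ gives $p_{A_i}\equiv c'p_{B_i}$. Here $c$ and $c'$ are non-zero constants, by Section 3.3. Thus $H^3$ is one-dimensional and spanned by $p_{B_i}$. This also proves the last assertion of the lemma.

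*Step 2: weight zero.* Let $\mathsf C_{-1}\subset\mathsf C_{\le0}\subset\mathsf C$ be the subcomplexes of weight $-1$ and of weight at most $0$. Put $\mathsf C_0=\mathsf C_{\le0}/\mathsf C_{-1}$.

By (W), the differential from degree $1$ to degree $2$ in $\mathsf C_0$ is just the Floer differential of the individual Lagrangians. Indeed, if an arrow is among the inputs, then the output has a non-zero class which is a sum of arrows, and no generator of degree $2$ has such a class.

We have $H^1(A_i;\mathbb C)=H^1(B_i;\mathbb C)=0$ and $\dim H^1(M;\mathbb C)=b$. Step 1 therefore gives
$$\dim H^1(\mathsf C_0)=(b\,d_id_j+d_id_j+\delta_{ij}+q_{ij})-(d_id_j+\delta_{ij})=b\,d_id_j+q_{ij}.$$

*Step 3: every $v\in\mathsf C_{-1}$ is a coboundary in $\mathsf C_{\le0}$.* Given a homomorphism $c\colon\pi_1(M)\to\operatorname{Hom}(\mathbb C^{d_i},\mathbb C^{d_j})$, form the premodule $R$ on $S_j\oplus S_i$ with
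$$Y_a=0,\qquad \rho_R(g)=\begin{pmatrix}1&c(g)\\0&1\end{pmatrix}.$$
It is an extension $S_j\xrightarrow{\iota}R\xrightarrow{\pi}S_i$ of premodules. By (4.1), its curvature is $\iota v\pi$, where
$$v=\kappa\sum_{m,l}\lambda^*_{m,j,l}\otimes\operatorname{pr}_{j,l}\circ c(g_m).$$
Since the $g_m$ form a basis of $H_1(M;\mathbb Q)$, every $v\in\mathsf C_{-1}$ arises in this way.

Lift the identity cocycle $\mathbf 1$ of $E_i$ to an element $x\in\hom^0(E_i,E(R))$. Then $\partial x$ lies in the subspace $\mathsf C$ and has weight at most zero. The $A_\infty$-relations and naturality give
$$\partial(\partial x)=\pm\mu^2(\theta(R),x)=\pm\mu^2(v,\mathbf 1).$$
By (W), no insertion of $\delta$ contributes to the last product. Since $CF(M,B_j)$ has zero differential, the product equals $\pm v$. This proves the claim.

The connecting map $H^1(\mathsf C_0)\to\mathsf C_{-1}$ is therefore surjective. Step 2 now gives $\dim H^1(\mathsf C_{\le0})=q_{ij}$.

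*Step 4: degree one cocycles have no component of weight one.* Let $x\in\mathsf C$ be a cocycle of degree $1$, and let $x_+$ be its $\lambda$-part. Let $v\in\hom(E_j,E_i)$ have weight $-1$. By Step 3, $v$ is exact, so $\mu^2(v,x)\in\hom^3(E_i,E_i)$ is exact.

By (W), only $x_+$ contributes to this product, and it does so with no insertions of $\delta$. Hence $\mu^2(v,x)=\langle v,x_+\rangle\,p_{B_i}$, where the pairing is perfect by Section 3.3. Since $p_{B_i}$ is not exact, $x_+=0$.

It follows that $H^1(\mathsf C)=H^1(\mathsf C_{\le0})$ has dimension $q_{ij}$. Closed 3-manifolds have Euler characteristic zero, so the table shows that $\mathsf C$ has Euler characteristic $q_{ji}-q_{ij}$. Therefore $\dim H^2(\mathsf C)=q_{ji}$. ∎

### 4.4. The volume class

**Lemma 4.3.** *The map $\Phi\colon\operatorname{Ext}^3(S_i,S_i)\to H^3\hom(E_i,E_i)$ is non-zero.*

*Proof.* For $N\in\operatorname{mod}_0\Lambda$, let $\mathsf C'(N)\subset\hom(E_i,E(N))$ be the span of all generators other than $\lambda$, $\beta^*$, $\gamma^*$, $y^*$ and the point classes of the spheres and lens spaces.

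This is a subcomplex. To see this, apply (W) to the differential of a generator of $\mathsf C'(N)$. An output of weight $-1$ belongs to $\mathsf C'(N)$. An output of weight $0$ has as its class a possibly empty sum of arrows, so it is not starred. Such an output lies in some $CF(L_v,L_v)$ only if it comes from the Floer differential of that complex. On the spheres and lens spaces, the coefficient systems are trivial, so that differential misses the point class.

The same argument shows that the projection
$$\mathsf C'(N)\to CF\big((M,\mathbb C^{d_i}),(M,N^d)\big)$$
is a chain map. We thus have natural chain maps
$$\hom(E_i,E(N))\longleftarrow\mathsf C'(N)\longrightarrow CF\big((M,\mathbb C^{d_i}),(M,N^d)\big)$$
between exact functors of $N$. For $N=S_i$, the identity cocycle lies in the middle complex and maps to the identity on both sides.

Represent a generator of $\operatorname{Ext}^3(S_i,S_i)$ by a Yoneda extension. Apply its three connecting homomorphisms to the identity in each of the three complexes. In the middle, we obtain a class represented by $p_M\otimes T$, since $\mathsf C'(S_i)$ has no other generator of degree $3$.

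On the right, the result is the image of the generator in $H^3(M;\operatorname{End}\mathbb C^{d_i})$. So $\operatorname{tr}T\ne0$ by Definition 1.3(2). On the left, the result is, up to sign, the image of the generator under $\Phi$. It is non-zero by Lemma 4.2. ∎

*Proof of Theorem 1.4.* The functor $\Phi$ preserves compositions. By Lemma 4.3 and the perfectness of (1.1), it is injective on $\operatorname{Ext}^p(S_i,S_j)$ for all $p$.

Since $I\subset\mathfrak m^2$, we have $\dim\operatorname{Ext}^1(S_i,S_j)=q_{ij}$. By (1.1), the groups $\operatorname{Ext}^p(S_i,S_j)$ have dimensions $\delta_{ij},q_{ij},q_{ji},\delta_{ij}$ in degrees $0,1,2,3$, and vanish otherwise. Lemma 4.2 shows that $\Phi$ is bijective on them. The $S_i$ generate $D^b\operatorname{mod}_0\Lambda$, so $\Phi$ is fully faithful. ∎

## 5. McKay quivers of arbitrary finite groups

*Proof of Theorem 1.1.* Let $V=\mathbb C^3$, and let $V_i$ be the irreducible representations of $G$, with $d_i=\dim V_i$. By Brauer's theorem [Ser, §12.3], these representations and $V$ are defined over a cyclotomic field. Choose bases over this field, with coordinates $x_1,x_2,x_3$ on $V$. Choose also decompositions
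$$V^*\otimes V_i=\bigoplus_{a\colon i\to j}V_j$$
over the same field. The index set consists of the arrows of the McKay quiver $Q$. Write $C_{m,a}\colon V_i\to V_j$ for the projection to the summand $a$, evaluated on $x_m$.

A finite-dimensional representation of $G$ has the form $\bigoplus_iV_i\otimes N_i=N^d$. An equivariant map $V^*\otimes N^d\to N^d$ is given by
$$x_m=\sum_aC_{m,a}\otimes Y_a\tag{5.1}$$
for unique linear maps $Y_a\colon N_i\to N_j$. Commutativity of the $x_m$ is a system of quadratic relations in the $Y_a$. Let $\Lambda$ be the quotient of $\mathbb CQ$ by these relations. Then $\operatorname{mod}_0\Lambda\simeq\operatorname{coh}_0[V/G]$, with $S_i$ corresponding to $\mathcal O_0\otimes V_i$.

By the Artin–Rees lemma, Ext groups in this category agree with those of all equivariant sheaves. The Koszul resolution gives
$$\operatorname{Ext}^p(S_i,S_j)=\big(\operatorname{Hom}(V_i,V_j)\otimes\textstyle\bigwedge^pV\big)^G.$$
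Since $\bigwedge^3V$ is the trivial representation, $\Lambda$ is 3-Calabi–Yau at the origin.

Take $M=T^3$, with standard generators $g_1,g_2,g_3$ of its fundamental group, and set
$$\rho(g_m)=1+x_m,$$
where $x_m$ is the matrix (5.1). These matrices commute, so $\rho$ is a homomorphism. Condition (1) of Definition 1.3 holds by construction.

The map $g_m\mapsto1+x_m$ identifies the completion of $\mathbb C[\mathbb Z^3]$ at its augmentation ideal with $\mathbb C[[x_1,x_2,x_3]]$. So it identifies $H^3(T^3;\operatorname{End}V_i)$ with $\operatorname{End}V_i\otimes\bigwedge^3V$. Under this identification, the first map in Definition 1.3(2) is the inclusion of $G$-invariants. Its image is spanned by $\operatorname{id}\otimes\operatorname{vol}$, whose trace is $d_i\operatorname{vol}\ne0$.

Hence $(T^3,\rho)$ is a volume representation, and Theorem 1.4 applies. ∎

*Proof of Corollary 1.2.* The equivalence of [BKR] between the derived categories of $G\text{-Hilb}(\mathbb C^3)$ and $[\mathbb C^3/G]$ is linear over $\mathbb C^3/G$. It therefore identifies the subcategories supported over the origin. The result follows from Theorem 1.1. ∎

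**Example 5.1.** Klein's simple group of order $168$ has exponent $84$ and irreducible representations of dimensions $1,3,3,6,7,8$. Its mirror $X_G$ is a Stein neighborhood of a torus, six spheres, six copies of $L(84,1)$, and finitely many polygons. The sheaf $\mathcal O_0\otimes V_i$ corresponds to the twisted complex
$$(T^3)^{\oplus d_i}\to A_i\to(B_i,\chi).$$

**Remark 5.2.** The action of $G$ in Theorem 1.1 need not be faithful. Applying the theorem to central extensions gives the same conclusion for orbifolds $[\mathbb C^3/G]$ with discrete torsion.
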